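\documentclass[prx,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,braket,hyperref}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Fid}{\mathrm{Fid}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dket}[1]{|#1\rangle\!\rangle}

\begin{document}

\title{Half-Time Thermodynamic Uncertainty Relation and Optimal Geometric Bounds via Reflection Positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The bulk-boundary correspondence derives a speed limit and a thermodynamic uncertainty relation from one geometric inequality. Its cost is the dynamical activity, and it is informative only at short times. We lift both restrictions for classical Markov jump processes and secular Lindblad dynamics with arbitrary initial states. Our tool is the overlap of the continuous matrix product state with its mirror image, which is a sum of squares. We show that every observable $\cC$ that is recorded during $[0,\tau]$ and is odd under time reversal obeys $\Var[\cC]/\braket{\cC}^2\ge(3/4)/(e^{\Sigma(\tau/2)}-1)$, where $\Sigma(\tau/2)$ is the entropy produced in the first half of the interval. No final-time current, boundary term or backward experiment enters. We also characterize the best possible function of $\Sigma(\tau/2)$. The same overlap gives a unified geometric bound whose only cost is entropy production. For the dynamical activity, we find the optimal form of the geometric bound, which is nontrivial and attainable at all times.
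\end{abstract}
\maketitle

\section*{Introduction}

Reflection positivity is one of the basic structures of quantum field theory \cite{OS}. When a system is symmetric about a plane, the correlation between a quantity on one side and its mirror image on the other is a squared norm. It can therefore be bounded from below with information from one side alone.

We apply this idea to trade-off relations in stochastic and quantum thermodynamics. Thermodynamic uncertainty relations \cite{Barato,Gingrich,Horowitz} say that precise outputs are costly, and speed limits \cite{MT,SFS} say the same of fast changes of state. Hasegawa \cite{Hasegawa} showed that the two have a common origin. He encoded a Markov process in a continuous matrix product state \cite{Verstraete,Osborne}, whose bulk stores the jumps and whose boundary stores the system. For a classical process observed during $[0,\tau]$, his bounds read
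\begin{equation}
\sqrt{\Fid(\rho(0),\rho(\tau))}\ge\cos\ell_{\mathcal A},\qquad
\frac{\Var[\cC]}{\braket{\cC}^2}\ge\frac{1}{\tan^2\ell_{\mathcal A}},\qquad
\ell_{\mathcal A}\equiv\frac12\int_0^\tau\frac{\sqrt{\mathcal A(t)}}{t}\,dt .
\label{eq:source}
\end{equation}
Here $\Fid$ is the fidelity, $\cC$ counts jumps, and the dynamical activity $\mathcal A(t)$ is the mean number of jumps up to time $t$. The initial state is arbitrary. Reference~\cite{Hasegawa} points out two limitations. First, Eq.~\eqref{eq:source} needs $\ell_{\mathcal A}\le\pi/2$, which in a steady state means fewer than $2.5$ jumps on average. Second, the cost is the activity. A counterpart involving only the entropy production $\Sigma$ was left as an open problem.

Speed limits in terms of $\Sigma$ are available \cite{Alhambra,SSrelax,NHfisher}. The difficulty lies with precision, because the steady-state relation $\Var[\cC]/\braket{\cC}^2\ge2/\Sigma$ fails for transient currents \cite{SSheat}. Existing extensions use additional information. One approach replaces the mean by the final-time current \cite{Liu,Koyuk}, and says nothing once that current has decayed. Relations based on the fluctuation theorem \cite{FTUR,Timpanaro} require, for general transients, either a backward experiment \cite{Potts,Proesmans} or a boundary term \cite{VHS}.

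The closest earlier result is due to Nishiyama and Hasegawa \cite{NHcic}. They observed that, for the dynamics considered here, the backward process is the continuation of the forward one. For currents they deduced
\begin{equation}
\chi\,\frac{\Var[\cC]}{\braket{\cC}^2}\ge\frac{1}{\sinh^2y},\qquad
y\tanh y=\frac{\Sigma(\tau)}{2},\qquad
\chi\equiv\frac{4\max\{\Var[\cC_1],\Var[\cC_2]\}}{\Var[\cC]},
\label{eq:NH}
\end{equation}
where $\cC_1$ and $\cC_2$ are the currents in the two halves of the interval. The variance of the total current cancels from Eq.~\eqref{eq:NH}, and $\chi$ can be arbitrarily large.

In this paper, we combine their observation with reflection positivity and obtain three results. The first bounds the precision of any odd observable by an optimal function of $\Sigma(\tau/2)$ alone [Eqs.~\eqref{eq:main} and \eqref{eq:closed}]. The second replaces Eq.~\eqref{eq:source} by its optimal form, valid for every $\ell_{\mathcal A}$ [Eq.~\eqref{eq:activity}]. The third shows that, for odd observables, Eq.~\eqref{eq:source} remains true with $\Sigma(t)$ in place of $\mathcal A(t)$ [Eq.~\eqref{eq:entropic}]. The first and third results answer the open problem of Ref.~\cite{Hasegawa} for classical and secular quantum dynamics.

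\section*{Results}

\subsection*{Continuous matrix product state with two boundaries}

We consider a finite-dimensional Lindblad equation with time-independent Hamiltonian $H$ and jump operators $L_m$. We assume the secular condition
\begin{equation}
[L_m,H]=\omega_mL_m,\qquad\omega_m\in\mathbb R .
\label{eq:secular}
\end{equation}
It allows several reservoirs, degenerate levels, collective jumps and coherent initial states. A classical Markov process with states $Y_\nu$ and rates $W_{\nu\mu}$ is the case $H=0$, $L_{\nu\mu}=\sqrt{W_{\nu\mu}}\ket{Y_\nu}\bra{Y_\mu}$, with a diagonal density operator.

A trajectory $\Gamma=[(s_1,m_1),\ldots,(s_N,m_N)]$ lists the times and types of the jumps in $[0,\tau]$. With $R\equiv\sum_mL_m^\dagger L_m$, define
\begin{equation}
K_\Gamma\equiv e^{-R(\tau-s_N)/2}L_{m_N}\cdots e^{-R(s_2-s_1)/2}L_{m_1}e^{-Rs_1/2}.
\end{equation}
By Eq.~\eqref{eq:secular}, the Kraus operator of $\Gamma$ is $e^{-iH\tau}K_\Gamma$ up to a phase. The Hamiltonian thus affects neither the jump statistics nor the von Neumann entropy \cite{NHcic}. We work in the interaction picture throughout and write $\rho_0=\rho(0)$, so that
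\begin{equation}
\mathcal P(\Gamma)=\Tr[K_\Gamma\rho_0K_\Gamma^\dagger],\qquad
\rho(\tau)=\sum_\Gamma K_\Gamma\rho_0K_\Gamma^\dagger,\qquad
\sum_\Gamma K_\Gamma^\dagger K_\Gamma=\mathbb I .
\end{equation}
The sum over $\Gamma$ includes integration over the ordered jump times.

To an operator $X$ we associate the vector $\dket X=\sum_{ij}X_{ij}\ket i\otimes\ket j$ in two copies of the system. The purified continuous matrix product state is
\begin{equation}
\ket\Phi=\sum_\Gamma\dket{K_\Gamma\sqrt{\rho_0}}\otimes\ket\Gamma ,
\end{equation}
where the field state $\ket\Gamma$ has one particle for each jump. The first copy is the final boundary, and its reduced state is $\rho(\tau)$. The second copy is the initial boundary.

An observable is a real function $\cC(\Gamma)$ with nonzero mean and finite variance. It is convenient to use its normalized variance
\begin{equation}
\mathcal V(\cC)\equiv\frac{\Var[\cC]}{\braket{\cC^2}}=\min_{\lambda\in\mathbb R}\braket{(1-\lambda\cC)^2},
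\qquad\text{so that}\qquad
\frac{\Var[\cC]}{\braket{\cC}^2}=\frac{1}{\mathcal V(\cC)^{-1}-1}.
\label{eq:V}
\end{equation}

\subsection*{Mirrored quantum field}

Whenever entropy production appears, we assume local detailed balance. Each channel $m$ has a reverse channel $\bar m$ with $L_{\bar m}=e^{-\sigma_m/2}L_m^\dagger$, where $\sigma_m=-\sigma_{\bar m}$ is the entropy passed to the environment. Let $\sigma(\Gamma)=\sum_{k=1}^N\sigma_{m_k}$, and let $S$ be the von Neumann entropy. The entropy production is
\begin{equation}
\Sigma(\tau)\equiv S(\rho(\tau))-S(\rho_0)+\sum_\Gamma\mathcal P(\Gamma)\sigma(\Gamma).
\label{eq:EP}
\end{equation}
The reversed trajectory $\bar\Gamma=[(\tau-s_N,\bar m_N),\ldots,(\tau-s_1,\bar m_1)]$ satisfies
\begin{equation}
K_{\bar\Gamma}=e^{-\sigma(\Gamma)/2}K_\Gamma^\dagger .
\label{eq:reversal}
\end{equation}
We call an observable \emph{odd} if $\cC(\bar\Gamma)=-\cC(\Gamma)$. Time-integrated currents are odd, and so is any odd function of them.

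Reflecting the field about $s=\tau/2$ and exchanging the boundaries gives the mirror state
\begin{equation}
\ket{\bar\Phi}\equiv\sum_\Gamma\dket{\sqrt{\rho_0}K_\Gamma^\dagger}\otimes\ket{\bar\Gamma}.
\end{equation}
Its overlap with the original state, $c(\tau)\equiv\braket{\bar\Phi|\Phi}$, controls both the boundary and the bulk (see Methods). For every odd $\cC$,
\begin{equation}
\sqrt{\Fid(\rho_0,\rho(\tau))}\ge c(\tau),\qquad\mathcal V(\cC)\ge c(\tau)^2,
\label{eq:two}
\end{equation}
where $\sqrt{\Fid(\rho,\rho')}=\|\sqrt\rho\sqrt{\rho'}\|_1$. The overlap is reflection positive: it is the squared norm of an operator built from the first half of the process. This gives
\begin{equation}
c(\tau)\ge e^{-\Sigma(\tau/2)}.
\label{eq:overlap}
\end{equation}
Equations~\eqref{eq:two} and \eqref{eq:overlap} already yield a speed limit and an uncertainty relation that hold at all times. We now make the latter optimal.

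\subsection*{Half-time thermodynamic uncertainty relation}

For a random variable $r\ge0$, let $r'$ be an independent copy. With the convention $0/0=0$, define
\begin{equation}
\mathcal H(r)\equiv\E\left[\frac{2rr'}{r+r'}\right],\qquad
h(x)\equiv\inf\left\{\mathcal H(r):\ \E[r]=1,\ \E[r\ln r]\le x\right\}.
\label{eq:h}
\end{equation}
The function $h$ is nonincreasing and does not depend on the system. For every initial state, every $\tau>0$ and every odd observable, we prove in Methods that
\begin{equation}
\mathcal V(\cC)\ge h\big(\Sigma(\tau/2)\big).
\label{eq:main}
\end{equation}
This is our first result. It is optimal: for each $x>0$, the infimum of $\mathcal V(\cC)$ over odd observables of classical processes with $\Sigma(\tau/2)\le x$ equals $h(x)$. In particular, quantum coherence does not lower this limit.

The function $h$ lies within $7\%$ of an exponential for all $x\ge0$:
\begin{equation}
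0.934\,e^{-x}\le h(x)\le e^{-x}.
\label{eq:sandwich}
\end{equation}
Together with an estimate for small $x$, this leads to the closed form
\begin{equation}
\boxed{\ \frac{\Var[\cC]}{\braket{\cC}^2}\ge\frac34\,\frac{1}{e^{\Sigma(\tau/2)}-1}\ }
\label{eq:closed}
\end{equation}
The prefactor $3/4$ cannot be raised to $0.9$.

A two-state quench shows how Eq.~\eqref{eq:main} compares with earlier bounds. Take $W_{21}=k(1-\epsilon)$ and $W_{12}=k\epsilon$, start in $Y_1$, and let $\cC$ be the net current from $Y_1$ to $Y_2$. The occupation of $Y_1$ is $p(t)=\epsilon+(1-\epsilon)e^{-kt}$. Then $\mathcal V(\cC)=p(\tau)$ and $\Sigma(t)\le\ln(1/\epsilon)$. Set $k\tau=\frac32\ln(1/\epsilon)$ and let $\epsilon\to0$. The exact relative variance is $\epsilon+o(\epsilon)$, and Eqs.~\eqref{eq:main} and \eqref{eq:sandwich} bound it by $0.934\,\epsilon$.

The earlier bounds miss this order of magnitude. Equation~\eqref{eq:NH} gives $O(\epsilon^{5/4})$, since $\Var[\cC_1]\simeq\epsilon^{3/4}$. The bound by the no-jump probability \cite{VHS} gives $O(\epsilon^{3/2})$. The relation $\Var[\cC]\ge2(\tau\partial_\tau\braket{\cC})^2/\Sigma(\tau)$ of Ref.~\cite{Liu} gives $O(\epsilon^3\ln(1/\epsilon))$. The relative entropy between $\mathcal P(\Gamma)$ and $\mathcal P(\bar\Gamma)$ is infinite, so bounds built on it are void. Equation~\eqref{eq:source} does not apply because $\ell_{\mathcal A}\to\infty$. The example also shows that the exponential in Eq.~\eqref{eq:closed} is unavoidable, even for currents.

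In a steady state, $\Sigma(\tau/2)=\Sigma(\tau)/2$. Equation~\eqref{eq:closed} then decays as $e^{-\Sigma(\tau)/2}$, whereas the relations of Refs.~\cite{FTUR,Timpanaro} for odd observables decay as $e^{-\Sigma(\tau)}$. For classical steady-state currents, the bound $2/\Sigma(\tau)$ \cite{Horowitz} remains stronger.

\subsection*{Geometric bound at all times}

We return to bounds of the form \eqref{eq:source}. Define an increasing bijection $\Lambda$ of $[0,\infty)$ and a decreasing function $G$ by
\begin{equation}
\Lambda(x)\equiv\frac12\int_0^x\frac{\sqrt{1-e^{-y}}}{y}\,dy,\qquad G(\Lambda(x))\equiv e^{-x/2}.
\end{equation}
The function $G$ exceeds the cosine and never vanishes:
\begin{equation}
G(\ell)>\cos\ell\quad(0<\ell\le\pi/2),\qquad
G(\ell)\ge\exp\left(-\tfrac12\sinh^2\ell\right)\quad(\ell\ge0).
\label{eq:G}
\end{equation}

Let $\cC^\circ$ be any observable that vanishes on the trajectory without jumps. Our second result is that, for all $\tau$,
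\begin{equation}
\sqrt{\Fid(\rho_0,\rho(\tau))}\ge G(\ell_{\mathcal A}),\qquad
\frac{\Var[\cC^\circ]}{\braket{\cC^\circ}^2}\ge\frac{1}{G(\ell_{\mathcal A})^{-2}-1}.
\label{eq:activity}
\end{equation}
Local detailed balance is not needed here. By Eq.~\eqref{eq:G}, both inequalities are strictly stronger than Eq.~\eqref{eq:source}, and the second also strengthens its secular quantum version \cite{NHcic}.

No function larger than $G$ is possible. For a single decay $Y_1\to Y_2$ at rate $k$, we have $\mathcal A(t)=1-e^{-kt}$ and $\ell_{\mathcal A}=\Lambda(k\tau)$. The fidelity is $e^{-k\tau}$, and the number of jumps has relative variance $1/(e^{k\tau}-1)$. Both parts of Eq.~\eqref{eq:activity} are then equalities, for every value of $\ell_{\mathcal A}$.

Our third result is the corresponding bound for entropy production:
\begin{equation}
\braket{\bar\Phi|\Phi}\ge G(\ell_\Sigma),\qquad
\ell_\Sigma\equiv\frac12\int_0^\tau\frac{\sqrt{\Sigma(t)}}{t}\,dt .
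\label{eq:entropic}
\end{equation}
In particular, the angle between the state and its mirror image is at most $\ell_\Sigma$. By Eq.~\eqref{eq:two}, the boundary turns Eq.~\eqref{eq:entropic} into a speed limit and the bulk turns it into an uncertainty relation. Hence Eqs.~\eqref{eq:source} and \eqref{eq:activity} hold for odd observables with $\mathcal A$ replaced by $\Sigma$.

\section*{Discussion}

Reference~\cite{Hasegawa} suggested that an entropic bound would require a family of continuous matrix product states whose Fisher information is the entropy production. The mirror state makes such a family unnecessary. It also explains why only half of the entropy production enters: the second half of the experiment is the backward process of the first half.

For the state alone, the half-time structure is known. Alhambra and Woods \cite{Alhambra} and Shiraishi and Saito \cite{SSrelax} showed that, in thermal relaxation, $\Sigma(\tau/2)$ bounds the relative entropy between $\rho_0$ and $\rho(\tau)$. Reference~\cite{NHfisher} proved the classical speed limit in Eq.~\eqref{eq:source} with $\Sigma/2$ in place of $\mathcal A$. These speed limits have better constants than those that follow from Eqs.~\eqref{eq:overlap} and \eqref{eq:entropic}. What our entropic bounds add is control of the fluctuations along the trajectory.

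Equation~\eqref{eq:closed} can be used for inference in the form $\Sigma(\tau/2)\ge\ln[1+3\braket{\cC}^2/(4\Var[\cC])]$. It needs only the mean and variance of one accumulated signal, such as the total charge transferred after a quench. The proof of Eq.~\eqref{eq:main} uses time independence only to make the two halves mirror images. It therefore applies unchanged to classical protocols with $W(s)=W(\tau-s)$.

Two cases treated in Ref.~\cite{Hasegawa} are not improved here. One is the comparison of two nonzero times $t_1$ and $t_2$. The other is coherent driving that violates Eq.~\eqref{eq:secular}, for which the mirror overlap need not be a sum of squares.

\section*{Methods}

\subsection*{Mirror overlap}

The map $\Gamma\mapsto\bar\Gamma$ is an involution that preserves $\sum_\Gamma$. Therefore
\begin{equation}
\braket{\bar\Phi|\cC|\Phi}=\sum_\Gamma\cC(\Gamma)\,\Tr\left[K_{\bar\Gamma}\sqrt{\rho_0}K_\Gamma\sqrt{\rho_0}\right].
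\label{eq:weight}
\end{equation}
The trace is invariant under $\Gamma\mapsto\bar\Gamma$, so Eq.~\eqref{eq:weight} vanishes for odd $\cC$. The Cauchy--Schwarz inequality then gives
\[
|c(\tau)|^2=|\braket{\bar\Phi|(1-\lambda\cC)|\Phi}|^2\le\braket{(1-\lambda\cC)^2}
\]
for every $\lambda$. This is the second part of Eq.~\eqref{eq:two}. The reduced state of $\ket{\bar\Phi}$ on the first copy is $\sum_\Gamma\sqrt{\rho_0}K_\Gamma^\dagger K_\Gamma\sqrt{\rho_0}=\rho_0$. The first part follows because the fidelity does not decrease under a partial trace \cite{Nielsen}.

Setting $\cC=1$ in Eq.~\eqref{eq:weight} and using Eq.~\eqref{eq:reversal}, we recognize a Dyson series:
\begin{equation}
c(\tau)=\Tr\left[\sqrt{\rho_0}\,e^{-\tau\mathfrak S}(\sqrt{\rho_0})\right],\qquad
\mathfrak S(X)\equiv\tfrac12\{R,X\}-\sum_me^{-\sigma_m/2}L_mXL_m^\dagger .
\label{eq:S}
\end{equation}
This is the tilted generator at the fixed point of the Gallavotti--Cohen symmetry \cite{LS}. Exchanging $m$ and $\bar m$ shows that $\mathfrak S$ is self-adjoint in the Hilbert--Schmidt inner product. It is nonnegative because
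\[
\Tr[X^\dagger\mathfrak S(X)]=\tfrac12\sum_m\|L_mX-XL_{\bar m}^\dagger\|_2^2 .
\]
Since $\|\sqrt{\rho_0}\|_2=1$, the spectral theorem gives
\begin{equation}
c(t)=\sum_jw_je^{-\lambda_jt},\qquad w_j\ge0,\quad\sum_jw_j=1,\quad\lambda_j\ge0 .
\label{eq:mixture}
\end{equation}

\subsection*{Derivation of the half-time relation}

Write $\rho_0=\sum_ip_i\ket i\bra i$ in a complete orthonormal basis. Let $\gamma$ denote a trajectory on $[0,\tau/2]$. For a pair $a=(i,\gamma)$, define
\begin{equation}
z_a\equiv p_ie^{\sigma(\gamma)},\qquad
M_a\equiv e^{-\sigma(\gamma)}K_\gamma\ket i\bra iK_\gamma^\dagger=K_{\bar\gamma}^\dagger\ket i\bra iK_{\bar\gamma}\ge0 .
\end{equation}
These definitions give
\begin{equation}
\sum_aM_a=\mathbb I,\qquad
\sum_az_aM_a=\rho(\tau/2),\qquad
\sum_az_a\ln z_a\,\Tr M_a=-S(\rho_0)+\sum_\gamma\mathcal P(\gamma)\sigma(\gamma).
\label{eq:three}
\end{equation}
The last sum converges absolutely because the mean number of jumps is finite.

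Up to a set of measure zero, each trajectory $\Gamma$ on $[0,\tau]$ consists of a unique $\gamma$ followed by the reverse of a unique $\gamma'$. Then $K_\Gamma=K_{\bar\gamma'}K_\gamma$. For $a=(i,\gamma)$ and $b=(j,\gamma')$,
\begin{equation}
z_a\Tr[M_aM_b]=p_i|\braket{j|K_\Gamma|i}|^2 ,
\end{equation}
and the sum over $i$ and $j$ is $\mathcal P(\Gamma)$. Reversing $\Gamma$ exchanges $\gamma$ and $\gamma'$. An odd observable is therefore an antisymmetric function $\cC_{ab}$. Symmetrizing in $a$ and $b$, we find
\begin{align}
\braket{(1-\lambda\cC)^2}
&=\frac12\sum_{a,b}\Tr[M_aM_b]\left\{z_a(1-\lambda\cC_{ab})^2+z_b(1+\lambda\cC_{ab})^2\right\}\nonumber\\
&\ge\sum_{a,b}\Tr[M_aM_b]\,\frac{2z_az_b}{z_a+z_b}.
\label{eq:harmonic}
\end{align}
In the last step we used $\Tr[M_aM_b]\ge0$ and minimized each term over $\lambda\cC_{ab}$. This optimization over odd observables is standard \cite{Falasco,VHS}.

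We now use reflection positivity. The harmonic mean is a positive semidefinite kernel:
\begin{equation}
\frac{2zz'}{z+z'}=2\int_0^\infty ze^{-vz}\,z'e^{-vz'}\,dv,\qquad\text{so that}\qquad
\mathcal H(r)=2\int_0^\infty\E[re^{-vr}]^2\,dv .
\label{eq:kernel}
\end{equation}
With the Hermitian operators $Z_v\equiv\sum_az_ae^{-vz_a}M_a$, Eq.~\eqref{eq:harmonic} becomes
\begin{equation}
\mathcal V(\cC)\ge2\int_0^\infty\Tr[Z_v^2]\,dv .
\label{eq:squares}
\end{equation}

Write $\rho(\tau/2)=\sum_nq_n\ket n\bra n$, keeping only the eigenvalues $q_n>0$. Draw $n$ with probability $q_n$, then draw $a$ with probability $\braket{n|M_a|n}$, and set $r=z_a/q_n$. If $z_aM_a\neq0$, then $M_a$ is supported in the support of $\rho(\tau/2)$, for almost every $a$. Hence $z_a\sum_n\braket{n|M_a|n}=z_a\Tr M_a$. Equations~\eqref{eq:three} and \eqref{eq:EP} now give
\begin{equation}
\E[r]=1,\qquad
\E[r\ln r]=\sum_{n,a}z_a\braket{n|M_a|n}(\ln z_a-\ln q_n)=\Sigma(\tau/2).
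\label{eq:constraints}
\end{equation}
Moreover, $\braket{n|Z_v|n}=q_n\E[re^{-vq_nr}\,|\,n]$. We keep only these diagonal elements in Eq.~\eqref{eq:squares} and rescale $v$ by $q_n$ in each term:
\begin{equation}
\mathcal V(\cC)\ge2\int_0^\infty\sum_nq_n\E[re^{-vr}\,|\,n]^2\,dv
\ge2\int_0^\infty\E[re^{-vr}]^2\,dv=\mathcal H(r).
\end{equation}
The second inequality is Jensen's. Together with Eq.~\eqref{eq:constraints}, this proves Eq.~\eqref{eq:main}.

Equation~\eqref{eq:overlap} follows in the same way. By Eq.~\eqref{eq:S}, $c(\tau)=\Tr[X^2]$ with $X=e^{-\tau\mathfrak S/2}(\sqrt{\rho_0})=\sum_a\sqrt{z_a}M_a$. Since $\E[r]=1$, the functional $\E_*[\,\cdot\,]\equiv\E[r\,\cdot\,]$ is an expectation, under which $r>0$ almost surely. Jensen's inequality gives
\[
c(\tau)\ge\sum_nq_n\E[\sqrt r\,|\,n]^2\ge\E[\sqrt r]^2=\E_*[r^{-1/2}]^2\ge e^{-\E_*[\ln r]}=e^{-\Sigma(\tau/2)}.
\]

\subsection*{Estimates of the optimal function}

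If $r=e^x$ with probability $e^{-x}$ and $r=0$ otherwise, then $r$ is admissible in Eq.~\eqref{eq:h} and $\mathcal H(r)=e^{-x}$. This is the upper bound in Eq.~\eqref{eq:sandwich}.

For the lower bounds, take any admissible $r$, so that $\E_*[\ln r]\le x$. For a nonnegative $f\in L^2(0,\infty)$, Eq.~\eqref{eq:kernel} and the Cauchy--Schwarz inequality give
\begin{equation}
\mathcal H(r)\ge\frac{2\,\E_*[\hat f(r)]^2}{\int_0^\infty f(v)^2dv},\qquad
\hat f(r)\equiv\int_0^\infty e^{-vr}f(v)\,dv .
\label{eq:test}
\end{equation}

First choose $f(v)=(1-e^{-\beta v})/v$. Then $\int f^2=2\beta\ln2$ and $\hat f(r)=\ln(1+\beta/r)$. The latter is convex and decreasing as a function of $\ln r$, so $\E_*[\hat f(r)]\ge\ln(1+\beta e^{-x})$. Setting $\beta=4e^x$ yields
\[
h(x)\ge\frac{(\ln5)^2}{4\ln2}\,e^{-x}>0.934\,e^{-x},
\]
which completes Eq.~\eqref{eq:sandwich}.

Next choose $f(v)=e^{-v}$, for which Eq.~\eqref{eq:test} reads $\mathcal H(r)\ge\E[2r/(1+r)]^2$. The function $2r/(1+r)+\frac{16}{27}r\ln r$ is convex, because $(1+r)^3\ge27r/4$. Its mean is thus at least its value $1$ at $r=1$. This is a known comparison between triangular discrimination and relative entropy \cite{Taneja}. It follows that
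\begin{equation}
h(x)\ge\left(1-\tfrac{16}{27}x\right)^2\qquad(0\le x\le27/16).
\label{eq:small}
\end{equation}

By Eqs.~\eqref{eq:V} and \eqref{eq:main}, Eq.~\eqref{eq:closed} follows once we show
\begin{equation}
h(x)^{-1}-1\le\tfrac43(e^x-1).
\label{eq:goal}
\end{equation}
For $x\ge1/4$, Eq.~\eqref{eq:sandwich} suffices, since $(4/3-1/0.934)e^{1/4}>0.337>1/3$. For $x\le1/4$, consider
\[
\psi(x)=\tfrac43(e^x-1)+1-\left(1-\tfrac{16}{27}x\right)^{-2}.
\]
It is concave on $[0,1/4]$, because $\psi''\le\frac43e^{1/4}-6(16/27)^2<0$. Also $\psi(0)=0$ and $\psi(1/4)=\frac43(e^{1/4}-1)-200/529>0.3786-0.3781>0$. Hence $\psi\ge0$ on this interval, and Eq.~\eqref{eq:small} gives Eq.~\eqref{eq:goal}.

\subsection*{Optimality of the half-time relation}

The infimum in Eq.~\eqref{eq:h} may be restricted to variables with finitely many values. Indeed, conditional expectations of $r$ on increasingly fine finite partitions remain admissible and converge to $r$ in $L^1$. The harmonic mean is $2$-Lipschitz in each argument, so $\mathcal H$ converges as well. For $x>0$ we have $h(x)<1$, so we may also take $r$ nonconstant.

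Let $r$ take the values $r_\nu$ with probabilities $\pi_\nu>0$. Consider the classical process with rates $W_{\nu\mu}=k\pi_\nu$ and initial distribution $r_\nu\pi_\nu$. It satisfies detailed balance, so $\Sigma(t)$ is the decrease of the relative entropy with respect to $\pi$. Thus $\Sigma(t)\le\E[r\ln r]\le x$ for all $t$ and $k$.

For a trajectory from $Y_\nu$ to $Y_\mu$, set $\cC=(r_\nu-r_\mu)/(r_\nu+r_\mu)$. This is an odd function of $\Gamma$: it is fixed by the first and last jumps, and it vanishes if there are none. As $k\to\infty$, the joint distribution of $(\nu,\mu)$ tends to $r_\nu\pi_\nu\pi_\mu$. Both $\braket{\cC}$ and $\braket{\cC^2}$ then tend to
\[
\E\left[\frac{(r-r')^2}{2(r+r')}\right]=1-\mathcal H(r).
\]
Hence $\mathcal V(\cC)\to\mathcal H(r)$, which proves that Eq.~\eqref{eq:main} is optimal.

For the prefactor in Eq.~\eqref{eq:closed}, let $r=1/5$ with probability $\epsilon$ and $r=(1-\epsilon/5)/(1-\epsilon)$ otherwise. To first order in $\epsilon$, $1-\mathcal H(r)=8\epsilon/15$ and $\E[r\ln r]=(4-\ln5)\epsilon/5$. Any valid prefactor is therefore at most $\frac38(4-\ln5)<0.9$.

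\subsection*{Derivation of the geometric bounds}

Both geometric bounds follow from one inequality. Let $u(t)=\sum_jw_je^{-\lambda_jt}$ be a mixture of exponentials as in Eq.~\eqref{eq:mixture}. We claim that
\begin{equation}
u(\tau/2)\ge G(\ell),\qquad\ell\equiv\frac12\int_0^\tau\frac{\sqrt{1-u(t)}}{t}\,dt .
\label{eq:lemma}
\end{equation}

The quantity $\sqrt{1-u(t)}/(2t)$ is the Euclidean norm of the vector with components $\sqrt{w_j(1-e^{-\lambda_jt})}/(2t)$. The triangle inequality for its integral gives $\ell^2\ge\sum_jw_j\Lambda(\lambda_j\tau)^2$.

We next show that the decreasing function $F(y)\equiv G(\sqrt y)$ is convex. At $y=\Lambda(x)^2$,
\[
-\frac{1}{F'(y)}=\frac{2\Lambda(x)\sqrt{e^x-1}}{x},
\]
so it suffices to show that the right-hand side is nondecreasing in $x$. Let $\theta=(1-e^{-x})/x\in(0,1)$. Using $\Lambda(x)\le\sqrt x$, its logarithmic derivative satisfies
\[
\frac{\Lambda'(x)}{\Lambda(x)}+\frac{1}{2(1-e^{-x})}-\frac1x
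\ge\frac{\sqrt\theta+\theta^{-1}-2}{2x}\ge\frac{\theta+\theta^{-1}-2}{2x}\ge0 .
\]
Jensen's inequality now proves Eq.~\eqref{eq:lemma}:
\[
u(\tau/2)=\sum_jw_jF\big(\Lambda(\lambda_j\tau)^2\big)\ge F\Big(\sum_jw_j\Lambda(\lambda_j\tau)^2\Big)\ge F(\ell^2).
\]

For Eq.~\eqref{eq:activity}, take the no-jump probability $u(t)=\Tr[\rho_0e^{-Rt}]$. The probability of at least one jump is at most the mean number of jumps, so $1-u(t)\le\mathcal A(t)$. Hence $u(\tau/2)\ge G(\ell_{\mathcal A})$. The overlap of $\ket\Phi$ with $\dket{\sqrt{\rho_0}}\otimes\ket{\mathrm{vac}}$ equals $u(\tau/2)$, and monotonicity of the fidelity gives the speed limit.

Since $\cC^\circ$ vanishes when there is no jump, the Cauchy--Schwarz inequality gives $\braket{\cC^\circ}^2\le(1-u(\tau))\braket{(\cC^\circ)^2}$, as in Ref.~\cite{VHS} (see also Ref.~\cite{HNconc}). Thus $\mathcal V(\cC^\circ)\ge u(\tau)\ge u(\tau/2)^2\ge G(\ell_{\mathcal A})^2$, which is the uncertainty relation.

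For Eq.~\eqref{eq:entropic}, take $u(t)=c(2t)$. It is a mixture of exponentials by Eq.~\eqref{eq:mixture}. Equation~\eqref{eq:overlap}, applied to the interval $[0,2t]$, gives $1-u(t)\le1-e^{-\Sigma(t)}\le\Sigma(t)$. Hence $c(\tau)=u(\tau/2)\ge G(\ell_\Sigma)$.

It remains to verify Eq.~\eqref{eq:G}. Since $x<2\sinh(x/2)$ for $x>0$,
\[
\frac{d}{dx}\arccos e^{-x/2}=\frac{1}{2\sqrt{e^x-1}}<\Lambda'(x),
\]
and so $\arccos G(\ell)<\ell$ for $\ell>0$. The inequality $1-e^{-y}\ge y/(1+y)$ gives $\Lambda(x)\ge\mathrm{arsinh}\sqrt x$, which is the second part of Eq.~\eqref{eq:G}.

\section*{Data availability}
This work is analytical and uses no data or code.

\end{document}
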